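# Invariant Connections and Horizontal Distributions: A Short Proof of the Characterization Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanusch's characterization theorem describes the connections on a principal fibre bundle that are invariant under an arbitrary Lie group of automorphisms. It extends the theorems of Wang and of Harnad, Shnider and Vinet. We give a short proof of it in full generality. The reduced data determine an explicit set of horizontal vectors, which is invariant by construction. One computation shows that two of these vectors coincide whenever their difference is vertical. Together with a local section of the group action, this yields the connection. The only tool from analysis is the inverse function theorem.

## 1 Introduction

### 1.1 Mathematical Context

Let a Lie group $G$ act by automorphisms on a principal fibre bundle $(P,\pi,M,S)$. Symmetry reduction of a gauge theory begins with finding the connections that this action preserves.

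If $G$ is transitive on $M$, Wang [7] described them by linear maps $\mathfrak g\to\mathfrak s$ subject to two conditions. Harnad, Shnider and Vinet [5] treated actions with a single orbit type under compactness assumptions; see also Brodbeck [2]. Hanusch removed all assumptions on the groups and on the orbit structure in [3, Section 4] and in his dissertation [4, Section 8]. He replaces Wang's base point by a *$\Phi$-covering*, that is, a family of immersed submanifolds of $P$ which are transversal to the orbits of $Q=G\times S$ and together meet all of them. In the notation of Section 2, his main theorem reads as follows.

**Theorem** (Hanusch). *Let $\{P_\alpha\}_{\alpha\in I}$ be a $\Phi$-covering of $P$. The formula*
$$\psi_\alpha(X,w)=\omega\big(\widetilde X(p)+w\big),\qquad X\in\mathfrak g,\quad w\in T_pP_\alpha,$$
*defines a bijection from the invariant connections $\omega$ onto the families of smooth, fibrewise linear maps $\psi_\alpha\colon\mathfrak g\times TP_\alpha\to\mathfrak s$ with the following property. Whenever $p\in P_\alpha$, $p'\in P_\beta$ and $q=(g,s)\in Q$ satisfy $p'=q\cdot p$, we have*

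**i)** $\quad\widetilde X(p')+w'-j_{p'}(Y)=q\cdot w\quad\Longrightarrow\quad\psi_\beta(X,w')-Y=\rho(q)\,\psi_\alpha(0,w)$,

**ii)** $\quad\psi_\beta(\mathrm{Ad}_gX,0_{p'})=\rho(q)\,\psi_\alpha(X,0_p)$

*for all $X\in\mathfrak g$, $Y\in\mathfrak s$, $w\in T_pP_\alpha$ and $w'\in T_{p'}P_\beta$.*

The only earlier proof in this generality known to us is the one in [3, 4]. It follows Wang in working with 1-forms. Each $\psi_\alpha$ is extended to $\mathfrak q\times TP_\alpha$ and then to an equivariant form on $Q\times P_\alpha$. The first extension is factored through the differential of the action and transported over $P$. One then checks independence of the choices, a pullback identity, equivariance, the values on vertical vectors, and smoothness.

### 1.2 Aims and Organization

Our aim is to avoid this construction by writing down the kernel of $\omega$. If $\omega$ exists, all vectors
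$$q\cdot\Big(\widetilde X(p)+w-j_p\big(\psi_\alpha(X,w)\big)\Big)$$
must be horizontal. We take the set $H$ of all of them. No choice enters this definition, and $H$ is visibly invariant. The algebraic content of the theorem is then the single statement that $\mathrm d\pi$ is injective on each $H\cap T_yP$. This is Lemma 3.4, whose proof uses i) and ii) once each.

Several ingredients come from earlier work. The description of connections by horizontal distributions is classical [6, Section II.1]. So is the idea of spreading one horizontal space over a homogeneous bundle; see [6, Section II.11] and [1, Section 2]. The use of $Q$ goes back to [7]. Hanusch's proof also treats the orbit and patch directions separately, and it also obtains smoothness by inverting the action locally. Our contribution is the direct construction of $H$ for an arbitrary covering, together with Lemma 3.4. The proof relies on no result from these references.

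The paper is divided as follows.

- Section 2 fixes the notation and proves the one standard fact on connections that we need.
- Section 3 introduces $\Phi$-coverings and proves the theorem.
- Section 4 recovers Wang's theorem and describes a situation in which ii) is redundant.

## 2 Preliminaries

### 2.1 Notations

Manifolds are smooth, finite-dimensional, Hausdorff and second countable. Throughout, $(P,\pi,M,S)$ is a principal fibre bundle and $\Phi\colon(g,p)\mapsto gp$ is a smooth left action of a Lie group $G$ on $P$ that commutes with the right action of $S$. The induced action on $M$ is denoted by $\varphi$, and the Lie algebras of $G$, $S$ and $Q:=G\times S$ by $\mathfrak g$, $\mathfrak s$ and $\mathfrak q$.

For $q=(g,s)\in Q$ we put
$$\Xi(q,p):=q\cdot p:=gps^{-1},\qquad\qquad\rho(q):=\mathrm{Ad}_s .$$
Differentiating $\Xi$ in its second argument gives a smooth, fibrewise linear action of $Q$ on $TP$, which we write as $q\cdot v$.

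For $X\in\mathfrak g$, $Y\in\mathfrak s$ and $p\in P$ let
$$\widetilde X(p):=\tfrac{\mathrm d}{\mathrm dt}\big|_{t=0}\exp(tX)\,p,\qquad\qquad j_p(Y):=\tfrac{\mathrm d}{\mathrm dt}\big|_{t=0}\,p\exp(tY).$$
The map $j_p$ is an isomorphism from $\mathfrak s$ onto the vertical space $V_p:=\ker\mathrm d_p\pi$. Applying $q=(g,s)$ to the two defining curves gives
$$q\cdot\widetilde X(p)=\widetilde{\mathrm{Ad}_gX}(q\cdot p),\qquad\qquad q\cdot j_p(Y)=j_{q\cdot p}\big(\rho(q)Y\big).\tag{1}$$
In particular, $q\cdot V_p=V_{q\cdot p}$.

### 2.2 Invariant Connections

A connection is a smooth $\mathfrak s$-valued 1-form $\omega$ on $P$ with $\omega\circ j_p=\mathrm{id}_{\mathfrak s}$ and $R_s^*\omega=\mathrm{Ad}_{s^{-1}}\circ\omega$ for all $p\in P$ and $s\in S$, where $R_s(p)=ps$. It is *invariant* if $\Phi_g^*\omega=\omega$ for all $g\in G$. Since $G$ and $S$ generate $Q$, the invariant connections are exactly the smooth $\mathfrak s$-valued 1-forms with
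$$\omega\big(j_p(Y)\big)=Y,\qquad\qquad\omega(q\cdot v)=\rho(q)\,\omega(v)\tag{2}$$
for all $p\in P$, $Y\in\mathfrak s$, $q\in Q$ and $v\in TP$.

For a subset $H\subseteq TP$ we write $H_p:=H\cap T_pP$. The next lemma is the usual passage from a horizontal distribution to its connection form.

**Lemma 2.1.** *Let $H\subseteq TP$ be a $Q$-invariant subset such that*

*a) $H_p$ is a linear complement of $V_p$ in $T_pP$ for each $p\in P$;*

*b) near each point of $P$ there are finitely many smooth vector fields whose values at each $y$ span $H_y$.*

*Then exactly one invariant connection vanishes on $H$.*

*Proof.* By a), the only candidate is given by $\omega(v+j_p(Y)):=Y$ for $v\in H_p$. It satisfies (2), by (1) and the invariance of $H$.

To see that it is smooth near $p$, select from the fields in b) some whose values at $p$ form a basis of $H_p$. Add the fields $y\mapsto j_y(Y_k)$ for a basis $\{Y_k\}$ of $\mathfrak s$. The result is a smooth frame of $TP$ near $p$, and on its members $\omega$ takes the constant values $0$ and $Y_k$. ∎

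## 3 A Characterization of Invariant Connections

We first define the objects in the theorem. We then pass from connections to reduced data and back.

### 3.1 $\Phi$-Coverings

A submanifold of $P$ is a manifold together with an injective immersion into $P$. It keeps its own topology, and we suppress the immersion in the notation.

**Definition 3.1 ($\Phi$-Covering).** A family $\{P_\alpha\}_{\alpha\in I}$ of submanifolds of $P$, called patches, is a *$\Phi$-covering* if every $\varphi$-orbit meets some $\pi(P_\alpha)$ and
$$T_pP=\{\widetilde X(p)\mid X\in\mathfrak g\}+T_pP_\alpha+V_p\qquad\forall\,\alpha\in I,\ p\in P_\alpha.\tag{3}$$

Since $S$ is transitive on each fibre, the first requirement says that every point of $P$ has the form $q\cdot p$ with $p$ in some patch. Since
$$\mathrm d_{(e,p)}\Xi\big((X,Y),w\big)=\widetilde X(p)+w-j_p(Y),$$
condition (3) says that $\Xi\colon Q\times P_\alpha\to P$ is a submersion at $(e,p)$.

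In [3, 4], patches are also described by asking that this map restrict to a diffeomorphism from $Q'\times N$ onto an open set, for some submanifold $Q'\ni e$ of $Q$ and some neighbourhood $N$ of $p$ in $P_\alpha$. This implies (3) by differentiation, so every covering in that sense is included here.

**Definition 3.2 (Reduced Connection).** Regard $\mathfrak g\times TP_\alpha$ as a vector bundle over $P_\alpha$. A *reduced connection* is a family $\psi=\{\psi_\alpha\}_{\alpha\in I}$ of smooth, fibrewise linear maps $\psi_\alpha\colon\mathfrak g\times TP_\alpha\to\mathfrak s$ that satisfies i) and ii) from Subsection 1.1.

From now on, a $\Phi$-covering is fixed.

### 3.2 Reduction of Invariant Connections

For an invariant connection $\omega$ we put
$$\psi^\omega_\alpha(X,w):=\omega\big(\widetilde X(p)+w\big),\qquad X\in\mathfrak g,\quad w\in T_pP_\alpha .$$

**Lemma 3.3.** *The family $\psi^\omega$ is a reduced connection.*

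*Proof.* The maps $\psi^\omega_\alpha$ are smooth and fibrewise linear because $\omega$ is. By (2), applying $\omega$ to the premise of i) gives its conclusion, and applying $\omega$ to the first identity in (1) gives ii). ∎

### 3.3 Reconstruction of Invariant Connections

Let $\psi$ be a reduced connection. We define smooth, fibrewise linear maps $h_\alpha\colon\mathfrak g\times TP_\alpha\to TP$ by
$$h_\alpha(X,w):=\widetilde X(p)+w-j_p\big(\psi_\alpha(X,w)\big),\qquad w\in T_pP_\alpha,$$
and consider the $Q$-invariant set
$$H:=\big\{\,q\cdot h_\alpha(X,w)\ \big|\ q\in Q,\ \alpha\in I,\ X\in\mathfrak g,\ w\in TP_\alpha\,\big\}\subseteq TP .$$

**Lemma 3.4.** *If $v,v'\in H$ have the same base point and $v'-v$ is vertical, then $v'=v$.*

*Proof.* The group $Q$ preserves $H$ and the vertical vectors. We may therefore assume that
$$v'=h_\beta(X',w'),\qquad v=q\cdot h_\alpha(X,w),$$
where $w\in T_pP_\alpha$, $w'\in T_{p'}P_\beta$, $q=(g,s)$ and $p'=q\cdot p$.

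By (1) and ii), we have $q\cdot h_\alpha(X,0_p)=h_\beta(\mathrm{Ad}_gX,0_{p'})$. With $Z:=X'-\mathrm{Ad}_gX$, linearity and (1) now give
$$
\begin{aligned}
v'-v&=h_\beta(Z,w')-q\cdot h_\alpha(0,w)\\
&=\big[\widetilde Z(p')+w'-q\cdot w\big]-j_{p'}\big[\psi_\beta(Z,w')-\rho(q)\,\psi_\alpha(0,w)\big].
\end{aligned}
$$
Since $v'-v$ is vertical, the first bracket equals $j_{p'}(Y)$ for some $Y\in\mathfrak s$. This equality is the premise of i), whose conclusion says that the second bracket equals $Y$. Hence $v'-v=0$. ∎

**Proposition 3.5.** *There is exactly one invariant connection $\omega$ with $\psi^\omega=\psi$.*

*Proof.* For every invariant connection $\omega$, (2) gives
$$\omega\big(q\cdot h_\alpha(X,w)\big)=\rho(q)\big(\psi^\omega_\alpha(X,w)-\psi_\alpha(X,w)\big).$$
Thus $\psi^\omega=\psi$ holds if and only if $\omega$ vanishes on $H$. It remains to check the hypotheses of Lemma 2.1.

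a) Let $p\in P_\alpha$. The linear space $K:=h_\alpha(\mathfrak g\times T_pP_\alpha)$ is contained in $H_p$, and $K+V_p=T_pP$ by (3). So each $v\in H_p$ differs from an element of $K$ by a vertical vector, and Lemma 3.4 shows that $v\in K$. Comparing with $0\in K$, the same lemma shows that $K\cap V_p=\{0\}$. Hence $H_p=K$ is a complement of $V_p$. Translating by $q\in Q$, we obtain
$$H_{q\cdot p}=q\cdot h_\alpha(\mathfrak g\times T_pP_\alpha),\qquad\qquad T_{q\cdot p}P=H_{q\cdot p}\oplus V_{q\cdot p}.\tag{4}$$
Every point of $P$ is of this form $q\cdot p$.

b) By invariance, it suffices to find the vector fields near a point $p\in P_\alpha$. Choose a smooth frame $u_1,\dots,u_n$ of $\mathfrak g\times TP_\alpha$ over an open neighbourhood $N$ of $p$ in $P_\alpha$. The map $\Xi\colon Q\times N\to P$ is a submersion at $(e,p)$, so it has a smooth local section. That is, there are an open neighbourhood $U$ of $p$ in $P$ and smooth maps $a\colon U\to Q$ and $b\colon U\to N$ with $a(y)\cdot b(y)=y$. The vector fields
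$$U\ni y\longmapsto a(y)\cdot h_\alpha\big(u_k(b(y))\big),\qquad k=1,\dots,n,$$
are smooth, and their values span $H_y$ by (4). ∎

We have arrived at the theorem from the introduction.

**Theorem 3.6.** *For every $\Phi$-covering of $P$, the map $\omega\mapsto\psi^\omega$ is a bijection from the invariant connections onto the reduced connections. The connection belonging to $\psi$ has the horizontal spaces (4).*

*Proof.* The map takes values in the reduced connections by Lemma 3.3, and it is bijective by Proposition 3.5. The connection belonging to $\psi$ vanishes on the complement $H_y$ of $V_y$ and is injective on $V_y$, so its kernel at $y$ is $H_y$. ∎

**Remark 3.7.** The proof never uses that the patches are injectively immersed. One may replace them by arbitrary smooth maps $\tau_\alpha\colon P_\alpha\to P$. Wherever a point $p\in P_\alpha$ or a vector $w\in TP_\alpha$ is regarded as lying in $P$ or $TP$, one then reads $\tau_\alpha(p)$ or $\mathrm d\tau_\alpha(w)$. The definitions, the theorem and its proof are otherwise unchanged. ◊

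## 4 Particular Cases

We look at the smallest possible patches, and then at patches large enough to be transversal to the fibres.

**Case 4.1 (Wang [7]).** *Let $\varphi$ be transitive, $p\in P$ and $x:=\pi(p)$. Let $G_x$ be the stabilizer of $x$, with Lie algebra $\mathfrak g_x$, and define $\phi_p\colon G_x\to S$ by $gp=p\,\phi_p(g)$. Then the invariant connections correspond bijectively to the linear maps $\psi\colon\mathfrak g\to\mathfrak s$ with*
$$\psi|_{\mathfrak g_x}=\mathrm d_e\phi_p,\qquad\qquad\psi\circ\mathrm{Ad}_g=\mathrm{Ad}_{\phi_p(g)}\circ\psi\quad\forall\,g\in G_x .$$

*Proof.* The orbit map $G\to M$ at $x$ is surjective and has constant rank, so it is a submersion. Hence the single patch $\{p\}$ is a $\Phi$-covering. The equation $\widetilde X(p)=j_p(Y)$ holds exactly when $X\in\mathfrak g_x$ and $Y=\mathrm d_e\phi_p(X)$, so i) is the first condition. The equation $q\cdot p=p$ holds exactly when $q=(g,\phi_p(g))$ with $g\in G_x$, so ii) is the second. ∎

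**Case 4.2 (Patches Transversal to the Fibres).** *Suppose that $T_pP=T_pP_\alpha+V_p$ for all $\alpha\in I$ and $p\in P_\alpha$. Then ii) follows from i).*

*Proof.* Let $p,p',q$ and $X$ be as in ii). Choose $Y\in\mathfrak s$ with $w:=\widetilde X(p)-j_p(Y)\in T_pP_\alpha$. By (1), we also have $\widetilde{\mathrm{Ad}_gX}(p')-j_{p'}(\rho(q)Y)=q\cdot w$. Applying i) to these two equations gives
$$\psi_\alpha(X,0_p)-Y=\psi_\alpha(0,w),\qquad\quad\psi_\beta(\mathrm{Ad}_gX,0_{p'})-\rho(q)Y=\rho(q)\,\psi_\alpha(0,w).$$
Substituting the first identity into the second yields ii). ∎

For groups of gauge transformations, this redundancy was observed in [4, Subsection 8.3]. Case 4.2 also applies to the covering $M\times\{e\}$ of a trivial bundle, for any action. So the last of the three conditions listed there for trivial bundles can be omitted.

## 5 Summary

- Reduction consists of applying $\omega$ to two identities between tangent vectors.
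- Reconstruction consists of taking the union $H$ of the translates of the images of the $h_\alpha$. Transversality shows that each vector of $T_{\pi(y)}M$ has a lift in $H_y$, and i) and ii) show that it has only one. A local section of the action shows that $H$ is smooth.
- The auxiliary forms on $Q\times P_\alpha$, their transformation laws, the factorization through $\mathrm d\Xi$ and the pullback identity of [3, 4] are not needed.
- As in [3, 4], the groups need not be compact or connected, the action need not be proper, the orbit types are unrestricted, and the patches need not be embedded.
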